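\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title[The first eigenvalue of the weighted $p$-Laplacian]
{A short proof of the sharp lower bound for the first eigenvalue of the weighted $p$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35P15, 35P30}
\keywords{Eigenvalue estimates, weighted $p$-Laplacian, Bakry-\'Emery Ricci curvature, two-point maximum principle.}

\begin{abstract}
We give a short proof of the sharp lower bound of Li and Wang for the first nonzero eigenvalue of the weighted $p$-Laplacian on a compact manifold with $\Ric+\nabla^2 f\geq\kappa\,g$, whose boundary is empty or convex. A single argument covers all $1<p<\infty$ and all $\kappa\in\R$. It consists of maximizing the product $-u(x)u(y)$ of two values of the eigenfunction, divided by a function of the distance $d(x,y)$. No gradient comparison theorem, family of one-dimensional models, heat flow, or needle decomposition is needed.
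\end{abstract}

\maketitle

\section{Introduction and Main Results}

A lower Ricci bound and an upper diameter bound force a spectral gap on a compact Riemannian manifold, and the best possible gap is that of a one-dimensional model. For the Laplacian this is due to Zhong and Yang \cite{ZY84} when $\Ric\geq0$; see Kr\"oger \cite{Kroger92} for general lower bounds and Bakry and Qian \cite{BQ00} for weighted manifolds. Andrews and Clutterbuck \cite{AC13} and Andrews and Ni \cite{AN12} later found short proofs based on moduli of continuity. For the $p$-Laplacian, the sharp bounds were obtained by Valtorta \cite{Valtorta12} when $\Ric\geq0$ and by Naber and Valtorta \cite{NV14} under a negative lower bound.

This note concerns the weighted $p$-Laplacian
\[
\Delta_{p,f}\,u=e^{f}\operatorname{div}\big(e^{-f}|\nabla u|^{p-2}\nabla u\big),\qquad 1<p<\infty,
\]
on a compact connected Riemannian manifold $(M^n,g)$ with $f\in C^\infty(M)$. Writing $dm=e^{-f}d\mathrm{vol}_g$, its first nonzero eigenvalue (with the Neumann condition if $\partial M\neq\emptyset$) is
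\begin{equation}\label{eq rayleigh}
\lambda_{p,f}=\inf\left\{\frac{\int_M|\nabla u|^p\,dm}{\int_M|u|^p\,dm}:\ 0\neq u\in W^{1,p}(M),\ \int_M|u|^{p-2}u\,dm=0\right\}.
\end{equation}
The model is the interval $[-D/2,D/2]$ with $f(t)=\kappa t^2/2$. There the operator is
\[
\cL\phi=(p-1)|\phi'|^{p-2}\phi''-\kappa\,t\,|\phi'|^{p-2}\phi',
\]
and its first nonzero Neumann eigenvalue is denoted by $\mu_p(\kappa,D)$. We call $\partial M$ convex (strictly convex) if its second fundamental form $\mathrm{II}(X,X)=\langle\nabla_X\nu,X\rangle$ is nonnegative (positive definite), where $\nu$ is the outward unit normal. We give a new proof of the following result.

\begin{theorem}[Li and Wang \cite{LW1,LW2}]\label{Thm Main}
Let $1<p<\infty$ and $\kappa\in\R$. Suppose that $(M^n,g,f)$ has diameter $D$, that $\Ric+\nabla^2f\geq\kappa\,g$, and that $\partial M$ is either empty or smooth and convex. Then
\[
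\lambda_{p,f}\geq\mu_p(\kappa,D).
\]
\end{theorem}

Equality holds for the model itself; examples showing sharpness in higher dimensions are given in \cite{AN12,LW2}.

The main theorem of \cite{LW1} is the case in which $p\leq2$ or $\kappa\leq0$, and the boundary is empty or strictly convex. It is proved there by two different methods. For $p\leq2$, one estimates the modulus of continuity along a nonlinear heat flow, following Andrews \cite[Section 8]{Andrews15}. For $\kappa\leq0$, one proves a gradient comparison theorem, uses the Pr\"ufer transformation to find an off-center model solution with the same range as the eigenfunction, and shows that the centered solution has the shortest interval. The sequel \cite{LW2} treats $p>2$, $\kappa>0$ by the second scheme, with the help of a $p$-Bochner formula. Gradient comparison also underlies the related results of Koerber \cite{Koerber} and Tu \cite{Tu}. Calderon \cite{Calderon} reaches sharp $p$-Poincar\'e inequalities by another route, which combines Klartag's needle decomposition \cite{Klartag17} with an optimization over one-dimensional measures.

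The earlier argument closest to ours is that of Zhang and Wang \cite{ZW}, which follows Ni \cite{Ni13} and treats constant $f$ and $p\leq2$. With $u$ the eigenfunction and $\phi$ the model eigenfunction, they maximize $(u(y)-u(x))/\phi(d(x,y)/2)$. Their last step is the inequality $a^{p-1}+b^{p-1}\leq2^{2-p}(a+b)^{p-1}$ for $a=|u(x)|$ and $b=|u(y)|$, which points the wrong way when $p>2$. The difficulty of reaching $p>2$ with moduli of continuity is also noted in \cite{Andrews15,LW1,LW2}.

Our idea is to replace the difference by a product. For $0<\theta<1$ we maximize
\begin{equation}\label{eq Q}
Q(x,y)=\frac{-u(x)\,u(y)}{\phi\big(d(x,y)/2\big)^{2\theta}}\qquad\text{over}\quad u(x)\leq0\leq u(y).
\end{equation}
At a maximum, $|\nabla\log|u||$ has the same value at $x$ and at $y$. The equation for $\log|u|$ involves only derivatives of $\log|u|$, so the sizes of $u(x)$ and $u(y)$ never have to be compared. The exponent $\theta<1$ keeps the maximum off the diagonal.

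We have not found this use of the product in the literature, and it is the only ingredient that we claim as new. The variational computation is that of \cite{AC13,AN12} and \cite[Section 2]{LW1}, with one sign changed. The half-interval problem and the device of enlarging the interval also appear in \cite[Section 2]{LW1}. Multi-point maximum principles for the logarithm of a \emph{positive} Dirichlet eigenfunction are well known from the study of log-concavity \cite{Korevaar83,Sakaguchi87,AC11}.

Besides the variation formulas for arc length, we use two standard facts, on which \cite{LW1} relies as well.
\begin{itemize}
\item[(A)] The infimum \eqref{eq rayleigh} is attained by a weak solution $u$ of $\Delta_{p,f}u=-\lambda_{p,f}|u|^{p-2}u$. This solution is $C^1$ up to the boundary, satisfies $\partial_\nu u=0$ on $\partial M$, and is smooth near each interior point at which $u\neq0$ and $\nabla u\neq0$. See \cite{Tolksdorf84,Lieberman88} for the regularity.
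\item[(B)] If $\partial M$ is empty or strictly convex, any two distinct points of $M$ are joined by a minimizing geodesic that meets $\partial M$ at most at its endpoints, and is transversal to $\partial M$ there. See, for instance, \cite[Chapter 3]{PSU}.
\end{itemize}

Section 2 contains the derivative tests at a two-point maximum, and Section 3 constructs $\phi$. In Section 4 we prove Theorem \ref{Thm Main} for empty or strictly convex boundary, which already includes the whole main theorem of \cite{LW1}. Section 5 removes the strictness.

\section{The Two-point Maximum Principle}

In this section $\Ric+\nabla^2f\geq\kappa\,g$, and $\partial M$ is empty or strictly convex.

\begin{lemma}\label{Lem two point}
Let $x_0\neq y_0$ be points of $M$ and put $\ell=d(x_0,y_0)/2$. Let $\psi$ be $C^2$ near $\ell$, with $\psi'(\ell)>0$. Let $v$ be a $C^1$ function on a neighborhood of $\{x_0,y_0\}$ that satisfies $\partial_\nu v=0$ at boundary points and is $C^2$ near interior points where $\nabla v\neq0$. Suppose that
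\[
Z(x,y)=v(x)+v(y)-2\psi\Big(\frac{d(x,y)}{2}\Big)
\]
has a local maximum at $(x_0,y_0)$. Then $x_0$ and $y_0$ are interior points, $|\nabla v(x_0)|=|\nabla v(y_0)|=\psi'(\ell)$, and
\[
\Delta_{p,f}v(x_0)+\Delta_{p,f}v(y_0)\leq2\,\cL\psi(\ell).
\]
\end{lemma}

\begin{proof}
Let $\gamma:[-\ell,\ell]\to M$ be a unit speed geodesic from $x_0$ to $y_0$ as in (B), and let $e_1,\dots,e_n$ be a parallel orthonormal frame along it with $e_n=\gamma'$. We write $\psi',\psi''$ for $\psi'(\ell),\psi''(\ell)$. Given a smooth variation $\gamma_r$ of $\gamma$ in $M$, with endpoints $x_r,y_r$ and length $L(r)$, set
\[
F(r)=v(x_r)+v(y_r)-2\psi\big(L(r)/2\big).
\]
Since $L(r)\geq d(x_r,y_r)$ and $\psi$ increases near $\ell$, we have $F(r)\leq Z(x_r,y_r)\leq F(0)$ for small $r$.

If $y_0\in\partial M$, take a variation, defined for $r\geq0$, that fixes $x_0$ and moves $y_0$ with velocity $-\nu$. The Neumann condition and transversality give $F'(0)=\psi'\langle\gamma'(\ell),\nu\rangle>0$, which is impossible. The same reasoning applies to $x_0$. So $\gamma$ lies in the interior, and every variation has $F'(0)=0$ and $F''(0)\leq0$. The first of these conditions says that
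\begin{equation}\label{eq first}
\nabla v(x_0)=-\psi'\,e_n(-\ell),\qquad\nabla v(y_0)=\psi'\,e_n(\ell).
\end{equation}
In particular $v$ is $C^2$ near both points, and at each of them
\begin{equation}\label{eq operator}
\Delta_{p,f}v=(\psi')^{p-2}\Big((p-1)v_{nn}+\sum_{i<n}v_{ii}-\langle\nabla f,\nabla v\rangle\Big),
\end{equation}
where $v_{ii}=\nabla^2v(e_i,e_i)$.

We add the values at $x_0$ and $y_0$ of the three terms in parentheses, one term at a time. Prolonging $\gamma$ by $r$ at both ends gives $L(r)=2\ell+2r$, hence
\[
v_{nn}(x_0)+v_{nn}(y_0)\leq2\psi''.
\]
For $i<n$, the variation $\gamma_r(s)=\exp_{\gamma(s)}(re_i(s))$ has $L'(0)=0$ and $L''(0)=-\int_{-\ell}^{\ell}\sec(e_i,e_n)\,ds$, hence
\[
\sum_{i<n}\big(v_{ii}(x_0)+v_{ii}(y_0)\big)\leq-\psi'\int_{-\ell}^{\ell}\Ric(e_n,e_n)\,ds.
\]
Finally, \eqref{eq first} gives
\[
\langle\nabla f,\nabla v\rangle(x_0)+\langle\nabla f,\nabla v\rangle(y_0)
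=\psi'\,(f\circ\gamma)'\Big|_{-\ell}^{\ell}
=\psi'\int_{-\ell}^{\ell}\nabla^2f(e_n,e_n)\,ds.
\]
Inserting these into \eqref{eq operator} and using $\Ric+\nabla^2f\geq\kappa\,g$, we obtain
\[
\Delta_{p,f}v(x_0)+\Delta_{p,f}v(y_0)\leq(\psi')^{p-2}\big(2(p-1)\psi''-2\kappa\,\ell\,\psi'\big)=2\,\cL\psi(\ell).\qedhere
\]
\end{proof}

\section{The One-dimensional Equation}

Let $\rho(t)=e^{-\kappa t^2/2}$, so that $\cL\phi=\rho^{-1}(\rho|\phi'|^{p-2}\phi')'$. For $R>0$ define
\[
\sigma(\kappa,R)=\inf\left\{\frac{\int_0^R|\phi'|^p\rho\,dt}{\int_0^R|\phi|^p\rho\,dt}:\ 0\neq\phi\in W^{1,p}(0,R),\ \phi(0)=0\right\}.
\]

\begin{lemma}\label{Lem model}
There is a function $\phi\in C^2([0,R))$ with $\phi(0)=0$ such that
\[
\phi'>0\quad\text{and}\quad\cL\phi=-\sigma(\kappa,R)\,\phi^{p-1}\qquad\text{on }[0,R).
\]
Moreover, $\sigma(\kappa,R)\geq\mu_p(\kappa,2R)$, and $\sigma$ is continuous in $(\kappa,R)$.
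\end{lemma}

\begin{proof}
As $W^{1,p}(0,R)$ embeds compactly in $C([0,R])$, a minimizer $\phi$ exists. It is not constant, so $\sigma>0$. Replacing $\phi$ by $|\phi|$, we may assume that $\phi\geq0$. Since the endpoint $R$ is free, the integrated Euler-Lagrange equation reads
\[
\rho(t)\,|\phi'(t)|^{p-2}\phi'(t)=\sigma\int_t^R\phi^{p-1}\rho\,ds.
\]
Thus $\phi$ is nondecreasing, and so $\phi(R)>0$. The right-hand side is therefore a positive $C^1$ function on $[0,R)$. It follows that $\phi'$ is positive and $C^1$ there, and differentiation gives the equation.

The odd extension of $\phi$ to $[-R,R]$ is admissible in the definition \eqref{eq rayleigh} of $\mu_p(\kappa,2R)$, and its Rayleigh quotient is $\sigma$. Hence $\sigma\geq\mu_p(\kappa,2R)$.

Rescaling gives $\sigma(\kappa,R)=R^{-p}\sigma(\kappa R^2,1)$. On $[0,1]$, changing $\kappa$ by $\delta$ multiplies every quotient by a factor between $e^{-|\delta|/2}$ and $e^{|\delta|/2}$. This proves continuity.
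\end{proof}

\section{Proof of Theorem \ref{Thm Main}}

\begin{proof}[Proof when $\partial M$ is empty or strictly convex]
Let $\lambda=\lambda_{p,f}$ and let $u$ be as in (A). The constraint in \eqref{eq rayleigh} forces $u$ to change sign. Fix $R>D/2$ and $0<\theta<1$, and take $\phi$ and $\sigma=\sigma(\kappa,R)$ from Lemma \ref{Lem model}.

Consider the function $Q$ of \eqref{eq Q} on the compact set $K=\{u\leq0\}\times\{u\geq0\}$, with $Q=0$ where $x=y$. Since $u$ is Lipschitz, on $K$ we have
\[
|u(x)|+|u(y)|=u(y)-u(x)\leq C\,d(x,y).
\]
Also $\phi(t)\geq ct$ on $[0,D/2]$ for some $c>0$. Hence $0\leq Q\leq C'd(x,y)^{2-2\theta}$, and $Q$ is continuous on $K$. Its maximum is positive, so it is attained at a pair with $u(x_0)<0<u(y_0)$. Near this pair,
\[
\log Q(x,y)=v(x)+v(y)-2\psi\Big(\frac{d(x,y)}2\Big),\qquad v=\log|u|,\quad\psi=\theta\log\phi.
\]
As $\ell=d(x_0,y_0)/2$ lies in $(0,R)$, we have $\psi'(\ell)>0$. In view of (A), Lemma \ref{Lem two point} applies.

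For a positive $C^2$ function $w$ with $\nabla w\neq0$, the product rule gives
\[
\Delta_{p,f}\log w=w^{1-p}\Delta_{p,f}w-(p-1)|\nabla\log w|^p.
\]
Take $w=|u|$ near $x_0$ and $y_0$. Since $|\nabla v|=\psi'(\ell)$ at both points,
\[
\Delta_{p,f}v(x_0)=\Delta_{p,f}v(y_0)=-\lambda-(p-1)\psi'(\ell)^p.
\]
The same identity on the model, with $w=\phi$, gives
\[
\cL\psi=\theta^{p-1}\cL(\log\phi)=-\theta^{p-1}\sigma-\frac{p-1}{\theta}(\psi')^p\leq-\theta^{p-1}\sigma-(p-1)(\psi')^p.
\]
Substitute these two formulas into the inequality of Lemma \ref{Lem two point}. The terms $(p-1)\psi'(\ell)^p$ cancel, leaving
\[
\lambda\geq\theta^{p-1}\sigma(\kappa,R).
\]
Letting $\theta\to1$ and $R\to D/2$, we conclude from Lemma \ref{Lem model} that
\begin{equation}\label{eq final}
\lambda_{p,f}\geq\sigma(\kappa,D/2)\geq\mu_p(\kappa,D).
\end{equation}
This is the required bound.
\end{proof}

\section{The Case of Convex Boundary}

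The remaining case follows by a small conformal change.

\begin{proof}[Proof of Theorem \ref{Thm Main} when $\partial M$ is convex]
Choose $h\in C^\infty(M)$ with $\partial_\nu h=1$ on $\partial M$. For $\eps>0$ put
\[
g_\eps=e^{2\eps h}g,\qquad f_\eps=f+n\eps h.
\]
With respect to $g_\eps$, the boundary has second fundamental form $e^{\eps h}(\mathrm{II}+\eps g)$, so it is strictly convex. As $\eps\to0$, the pair $(g_\eps,f_\eps)$ converges smoothly to $(g,f)$. It therefore satisfies the curvature hypothesis with constants $\kappa_\eps\to\kappa$, and its diameter $D_\eps$ tends to $D$. The measure $dm$ is unchanged and $|\nabla u|_{g_\eps}=e^{-\eps h}|\nabla u|_g$, so by \eqref{eq rayleigh} the first nonzero eigenvalue $\lambda_\eps$ tends to $\lambda_{p,f}$. By \eqref{eq final} we have $\lambda_\eps\geq\sigma(\kappa_\eps,D_\eps/2)$. Passing to the limit with Lemma \ref{Lem model} gives $\lambda_{p,f}\geq\sigma(\kappa,D/2)\geq\mu_p(\kappa,D)$.
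\end{proof}

\end{document}
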